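\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\qed}{\hfill$\Box$}
\begin{document}

\begin{center}
{\Large\bf The retract problem for right-angled Artin groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper solves the problem of describing, up to isomorphism, the retracts of right-angled Artin groups. The setting is as follows.

Let $\Gamma$ be a finite simple graph with vertex set $V$. Its {\em right-angled Artin group} is
$$
A_V=\langle\,V\mid st=ts\ \text{ for all adjacent } s,t\,\rangle .
\eqno(1.1)
$$
A subset $S\subset V$ is always regarded as an induced subgraph. It generates a subgroup $A_S$, which is the right-angled Artin group of that subgraph.

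An endomorphism $\rho$ of a group is a {\em retraction} if $\rho^2=\rho$, and its image is then a {\em retract}. Killing the vertices outside $S$ gives a retraction $\pr_S$ of $A_V$ onto $A_S$. {\em The retract problem asks whether every retract of $A_V$ is a right-angled Artin group.} This is the question whether projective objects are free, put for the groups that lie between free groups and free abelian groups.

A retract need not be the image of any $A_S$ under an automorphism. In the free group on $a,b$ put
$$
h=a^5b^7,\qquad \rho(a)=h^3,\qquad \rho(b)=h^{-2}.
\eqno(1.2)
$$
Then $\rho$ is a retraction onto $\langle h\rangle$. The element $h$ belongs to no free basis, since killing it gives a torus knot group.

For free groups the problem is settled by the Nielsen--Schreier theorem. Droms [7] proved that all finitely generated subgroups of $A_V$ are right-angled Artin groups exactly when $\Gamma$ has no induced square and no induced path on four vertices. For other graphs a subgroup theorem is therefore unavailable, and subgroups can be very complicated [3]. Even the retracts of subgroups of finite index include all fundamental groups of compact special cube complexes [12]. Among these is a subgroup of finite index in every closed hyperbolic 3-manifold group [1]. To our knowledge the problem for general graphs has remained open. The closest result we know is in commutative algebra: Epstein and Nguyen [10] showed that graded retracts of Stanley--Reisner rings are Stanley--Reisner rings.

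A retraction $\rho$ of $A_V$ induces a linear projection $\Pi$ of the abelianization $\Z^V$. Let $m$ be its rank, and let $\Pi_I$ be its principal submatrix on $I\subset V$.

{\bf Definition.} {\em A set $I\subset V$ is a base of $\rho$ if $|I|=m$ and $\det\Pi_I\neq0$.}

A base always exists (Lemma 3.1).

{\bf Main Theorem.} {\em Every retract of a right-angled Artin group is a right-angled Artin group. More precisely, $\rho(A_V)\cong A_I$ for every retraction $\rho$ and every base $I$ of $\rho$.}

The same holds for right-angled Coxeter groups (Theorem 4.3). Let us note four consequences of the Main Theorem.

1) A right-angled Artin group determines its graph [6]. Hence {\em the isomorphism types of retracts of $A_V$ correspond bijectively to the isomorphism types of induced subgraphs of $\Gamma$.}

2) {\em A connected CW complex homotopy dominated by the Salvetti complex of $\Gamma$ is homotopy equivalent to the Salvetti complex of an induced subgraph.} Indeed, it is aspherical and its fundamental group is a retract of $A_V$.

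3) {\em A finitely generated existentially closed subgroup of $A_V$, in particular an elementary one, is a right-angled Artin group.} Indeed, such a subgroup of a finitely presented group is a retract [15].

4) For a group $G$ let $\widehat G$ be the group (1.1) of the graph whose vertices are the elements of $G$ and whose edges are the commuting pairs. {\em A finitely generated group $G$ is a right-angled Artin group iff the evaluation map $\widehat G\to G$ has a homomorphic section.} For a right-angled Artin group one sends each generator to the corresponding vertex. Conversely, a section involves only finitely many vertices, so the Main Theorem applies. Grossack's characterization [11] requires the section to be coassociative as well.

The first steps of the proof parallel Lyubich's work [14] on idempotent quadratic mappings of a simplex. He attaches a linear projection to the nonlinear mapping and uses it to select basis vectors, as many as the rank. A comparison of supports then restricts the ways in which these vectors can combine (Lemma 4.7, Theorem 4.6 and Lemma 5.1 of [14]). We use $\Pi$ in a similar way. His support estimates rest on positivity, and ours rest on the nonzero terms of a determinant.

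The word ``base'' follows related notions in [4] and [10]. Our analysis of supports is modelled on that of Servatius [16] and Laurence [13] for automorphisms. It gives embeddings of $\rho(A_V)$ and $A_I$ into each other, but neither need be onto, as (1.2) shows. The isomorphism is obtained by relabelling hyperplanes in a covering space, a device of Haglund and Wise [12].

Section 2 collects facts about centralizers. Section 3 treats the projection and the supports, and Section 4 treats relabelling. The Main Theorem is proved in Section 5.

\section{Right-angled Artin groups}

In this section $A$ is the right-angled Artin group of an arbitrary finite graph. We write $C(X)$ for the centralizer of $X$ in $A$ and $e_s(g)$ for the exponent sum of the vertex $s$ in $g$. For a set $S$ of vertices, $S^\perp$ is the set of vertices adjacent to all members of $S$. The {\em link} and the {\em star} of a vertex are
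$$
\lk u=\{u\}^\perp,\qquad \st u=\{u\}\cup\lk u .
$$
The {\em join factors} $S_1,\dots,S_j$ of $S$ are the components of the graph complementary to $S$. Thus $A_S=A_{S_1}\times\dots\times A_{S_j}$. A conjugate of a subgroup $A_S$ is called {\em parabolic}.

An element is {\em cyclically reduced} if it has minimal length in its conjugacy class. Its {\em support} is then the set of vertices occurring in a shortest word for it. We use the following published results.

{\bf Theorem 2.1.} 1) ([8]) {\em The group $A$ is residually torsion-free nilpotent.}

2) ([9]; [2], Section 3) {\em Every subgroup of $A$ lies in a least parabolic subgroup, its parabolic closure. The normalizer of $A_S$ is $A_S\times A_{S^\perp}$.}

3) ([16]) {\em A cyclically reduced element with support $S$ is a product $r_1^{k_1}\cdots r_j^{k_j}$, where $k_i\ne0$, the elements $r_i$ are cyclically reduced and are not proper powers, and their supports are the join factors of $S$. For every such product}
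$$
C(r_1^{k_1}\cdots r_j^{k_j})=\langle r_1\rangle\times\dots\times\langle r_j\rangle\times A_{S^\perp}.
\eqno(2.1)
$$

Call a homomorphism $G\to G'$ {\em nondegenerate} if it induces an isomorphism $G^{\ab}\otimes\Q\to (G')^{\ab}\otimes\Q$. The next fact is standard (cf.\ [17]).

{\bf Lemma 2.2.} {\em A nondegenerate endomorphism of a finitely generated subgroup $G\subset A$ is injective.}

{\bf Proof.} Let $G/G_{c+1}$ be the largest torsion-free nilpotent quotient of class at most $c$. The group $G_c/G_{c+1}$ is free abelian of finite rank, and it is spanned over $\Q$ by commutators of weight $c$. So the endomorphism is surjective on $(G_c/G_{c+1})\otimes\Q$, and therefore injective on $G_c/G_{c+1}$. By Theorem 2.1, $\bigcap G_c=1$. \qed

{\bf Lemma 2.3.} {\em Let $X$ be a subgroup with parabolic closure $A_S$. Let $X_i$ be its projection to $A_{S_i}$, and let $C_i$ be the centralizer of $X_i$ in $A_{S_i}$. Then the normalizer of $X$ lies in $A_S\times A_{S^\perp}$, and}
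$$
C(X)=C_1\times\dots\times C_j\times A_{S^\perp}.
\eqno(2.2)
$$
{\em If $C_i\ne1$, then $C_i$ is infinite cyclic and $1\neq X_i\subset C_i$.}

{\bf Proof.} An element normalizing $X$ normalizes its parabolic closure. This gives the first assertion and (2.2).

By the minimality of $A_S$, the group $X_i$ lies in no proper parabolic subgroup of $A_{S_i}$. In particular $X_i\neq1$. Work inside $A_{S_i}$. Let $1\ne g\in C_i$, and let $T$ be the support of a cyclically reduced conjugate of $g$. By (2.1), $X_i$ lies in a conjugate of $A_{T\cup T^\perp}$, so $T\cup T^\perp=S_i$. Since $S_i$ has only one join factor, $T=S_i$. Hence the centralizer of $g$ is a cyclic group $\langle r\rangle$, and it contains $X_i$. By (2.1) every nontrivial power of $r$ has centralizer $\langle r\rangle$. Thus $C_i=\langle r\rangle$. \qed

We say that a subgroup $X\subset A_S$ is {\em full} in $A_S$ if its image in $\Z^S$ has finite index.

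{\bf Corollary 2.4.} {\em If $X$ is full in $A_S$, then $C(X)=C(A_S)$. This group is generated by the vertices that commute with all of $S$.}

{\bf Proof.} The parabolic closure $gA_Tg^{-1}$ of $X$ lies in $A_S$. Abelianizing gives $T=S$, and applying $\pr_S$ then gives $gA_Sg^{-1}=A_S$. If $|S_i|\ge2$, then $X_i$ is not cyclic, so $C_i=1$. If $|S_i|=1$, then $C_i=A_{S_i}$. Now use (2.2). \qed

The following property of retracts is the only one we shall need beyond those supplied by the projection $\Pi$.

{\bf Proposition 2.5.} {\em Let $H$ be isomorphic to a retract of a right-angled Artin group. Let $X\subset H$ be a subgroup, and let $K$ be its centralizer in $H$. If $h\in H$ normalizes $X$, then there is $k\in K$ such that $k^{-1}h$ centralizes $K$.}

{\bf Proof.} Let $H=\rho(A)$. After a conjugation we are in the situation of Lemma 2.3. Write $h=c\,h_1\cdots h_j$ with $c\in A_{S^\perp}$ and $h_i\in A_{S_i}$. Then $h_i$ normalizes $X_i$.

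If $C_i\neq1$, the group $X_i$ is infinite cyclic. In a residually torsion-free nilpotent group no nontrivial element is conjugate to its inverse. So $h_i$ centralizes $X_i$, i.e.\ it lies in the cyclic group $C_i$. By (2.2) it follows that $c^{-1}h$ centralizes $C(X)$, and hence $K$.

Put $k=\rho(c)$. Since $\rho$ fixes $X$ pointwise and $c\in C(X)$, we have $k\in K$. Since $\rho$ fixes $K$ pointwise, $k^{-1}h=\rho(c^{-1}h)$ centralizes $K$. \qed

Finally we recall the {\em domination} relation on vertices:
$$
u\le s\iff \lk u\subset\st s .
\eqno(2.3)
$$
It is transitive. Indeed, let $u\le s\le t$ with $u\ne t$, and let $x\in\lk u$. If $x\ne s$, then $x\in\lk s\subset\st t$. If $x=s$, then $u\in\lk s\subset\st t$, so $t\in\lk u\subset\st s$ and again $x\in\st t$.

Two vertices are {\em equivalent} if each dominates the other. The equivalence classes, called simply {\em classes}, are partially ordered. Put
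$$
U(u)=\{s: s\ge u\},\qquad D(u)=(\lk u)^\perp,\qquad Z(u)=U(u)\cap\lk u .
$$
Then $U(u)$ is the disjoint union of $D(u)$ and $Z(u)$. The group $A_{Z(u)}$ is central in $A_{\lk u}$, and
$$
C(A_{\lk u})=A_{U(u)}=A_{D(u)}\times A_{Z(u)}.
\eqno(2.4)
$$

The vertex $u$ lies in $D(u)$ and has no neighbour there. So $A_{U(u)}$ is abelian iff $D(u)=\{u\}$. In this case we call $u$ {\em abelian}, and otherwise {\em nonabelian}. Equivalent vertices have the same set $U(u)$, so they are of the same kind.

{\bf Lemma 2.6.} 1) {\em If $u$ is abelian, then all vertices of its class have the same star, $U(u)\subset\st u$, and $C(A_{\st u})=A_{U(u)}$.}

2) {\em If $u$ is nonabelian, then all vertices of its class have the same link and lie in $D(u)$, and the centre of $A_{D(u)}$ is trivial.}

{\bf Proof.} 1) The set $U(u)=\{u\}\cup Z(u)$ consists exactly of the vertices that commute with all of $\st u$. If $s$ is equivalent to $u$, this gives $\st u\subset\st s$, and equality follows by symmetry.

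2) Take $d\in D(u)$, $d\ne u$. If a vertex $s$ equivalent to $u$ were adjacent to $u$, we would have $d\in\lk s\subset\st u$, which is false. Hence $s\in D(u)$ and $\lk u\subset\lk s$, and equality follows by symmetry. The group $A_{D(u)}$ is a nontrivial free product, so its centre is trivial. \qed

\section{Bases and supports}

From now on $\rho$ is a retraction of $A_V$ and $H=\rho(A_V)$. The inclusion of $H$ splits, so $H^{\ab}$ is identified with ${\rm Im}\,\Pi\cong\Z^m$. For a base $I$ consider the homomorphisms
$$
\varphi_I=\rho|A_I:\ A_I\to H,\qquad \psi_I=\pr_I|H:\ H\to A_I .
\eqno(3.1)
$$

{\bf Lemma 3.1.} 1) {\em For every prime $p$ there is a base $I$ such that $\varphi_I$ induces an isomorphism $\F_p^I\to H^{\ab}\otimes\F_p$.}

2) {\em For every base $I$ both homomorphisms {\rm(3.1)} are nondegenerate, and every nondegenerate homomorphism $\psi:H\to A_I$ is injective.}

{\bf Proof.} The eigenvalues of $\Pi$ are $1$, with multiplicity $m$, and $0$. Therefore
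$$
\sum_{|I|=m}\det\Pi_I=1,
\eqno(3.2)
$$
and some summand is prime to $p$. The matrix $\Pi_I$ is the product of the two integer $m\times m$ matrices induced by $\psi_I$ and $\varphi_I$. This proves 1) and the nondegeneracy in 2). The endomorphism $\varphi_I\psi$ of $H$ is injective by Lemma 2.2, so $\psi$ is injective. \qed

A base as in 1) will be called a {\em $p$-base}. In example (1.2) the summands of (3.2) are $15$ and $-14$, and no base is a $p$-base for all $p$.

{\bf Example 3.2.} Nondegenerate embeddings in both directions do not force an isomorphism. Let $F$ be free on $a,b$. Let $G$ be the kernel of the homomorphism $F\times F\to\Z/2$ that sends all four generators to $1$. By the K\"unneth formula, the first homology of $F\times F$ with coefficients in the corresponding sign representation over $\Q$ vanishes. So the inclusion $G\subset F\times F$ is nondegenerate. So is the map $F\times F\to G$ that squares the generators.

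However, $(a,a)$ normalizes $X=G\cap(1\times F)$ and induces a non-inner automorphism of its centralizer $G\cap(F\times1)$. By Proposition 2.5, $G$ is not a right-angled Artin group.

We turn to the supports.

{\bf Lemma 3.3.} {\em Let $\theta:A_I\to A_J$ be a nondegenerate homomorphism of right-angled Artin groups. There is a bijection $\sigma:I\to J$ such that, for all $v\in I$ and $u=\sigma(v)$,}
$$
e_u(\theta(v))\neq0,\qquad |\lk v|\le|\lk u| .
\eqno(3.3)
$$
{\em Here the links are taken in $I$ and in $J$ respectively. If $|\lk v|=|\lk u|$, then $\theta(v)$ is conjugate to a product $r^kc$ with $k\ne0$, $r\in A_{D(u)}$ and $c\in A_{Z(u)}$. The element $r$ is one of the factors $r_i$ in Theorem {\rm2.1}, and}
$$
C(r^kc)=C(r)=\langle r\rangle\times A_{\lk u}.
\eqno(3.4)
$$

{\bf Proof.} Choose $\sigma$ from a nonzero term in the expansion of the determinant of $\theta^{\ab}$. Let $S$ be the support of a cyclically reduced conjugate of $\theta(v)$. It contains $u$, say in the join factor $S_1$.

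The centralizer of $\theta(v)$ contains $\theta(A_{\st v})$, whose image in $\Z^J$ has rank $1+|\lk v|$. By (2.1) this centralizer is generated by $j+|S^\perp|$ elements. On the other hand,
$$
S_2\cup\dots\cup S_j\cup S^\perp\subset\lk u .
\eqno(3.5)
$$
Hence $|\lk v|\le j-1+|S^\perp|\le|\lk u|$.

In the case of equality, the sets $S_2,\dots,S_j$ are single vertices and (3.5) is an equality. These vertices then lie in $Z(u)$. Moreover $S_1\subset D(u)$ and $S_1^\perp=\lk u$. Take $r=r_1$ and apply (2.1). \qed

Fix a base $J$. Links, stars and domination in $J$ will always refer to the induced graph on $J$.

{\bf Corollary 3.4.} {\em Let $\psi:H\to A_J$ be nondegenerate and let $I$ be any base. The elements $\psi\varphi_I(v)$, $v\in I$, can be indexed as $h_u$, $u\in J$, so that $e_u(h_u)\ne0$ and $h_u$ is conjugate to an element of $A_{U(u)}$.}

{\bf Proof.} Lemma 3.3 for $\psi_I\varphi_J$ shows that the sum of the vertex degrees of $J$ is at most that of $I$. Hence for $\theta=\psi\varphi_I$ all the inequalities in (3.3) are equalities. \qed

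Thus the matrix $T$ of $\psi\varphi_I$ satisfies
$$
T_{su}=e_s(h_u)=0\quad\text{unless }s\ge u .
\eqno(3.6)
$$
It is block triangular, with one diagonal block for each class.

{\bf Proposition 3.5.} {\em Let $\theta$ be a nondegenerate endomorphism of $A_J$, and let $u\in J$. There is a conjugate $G$ of $\theta(A_J)$ such that}

1) {\em $G\cap A_{U(u)}$ is full in $A_{U(u)}$;}

2) {\em if $u$ is nonabelian, then also $G\cap A_{\lk u}$ is full in $A_{\lk u}$.}

{\bf Proof.} Now $\sigma$ is a permutation of $J$, so all the inequalities in (3.3) are equalities. For $v\in J$ put $u=\sigma(v)$. Compose $\theta$ with an inner automorphism to obtain $\theta_v$ with $\theta_v(v)=r^kc$ as in Lemma 3.3. By Lemma 2.2, $\theta_v$ is injective. We claim that
$$
\theta_v(A_{U(v)})\subset A_{U(u)} .
\eqno(3.7)
$$

First let $v$ be nonabelian, and take $d\in D(v)$, $d\ne v$. For $x\in\lk v$, formula (3.4) gives $\theta_v(x)=r^nl$ with $l\in A_{\lk u}$. Suppose that $n\neq0$. Conjugating by an element of $A_{\lk u}$, which commutes with $r$, we can make $l$ cyclically reduced. Then (2.1) shows that everything commuting with $r^nl$ commutes with $r$. In particular $\theta_v(d)\in C(r)=C(\theta_v(v))$. This contradicts injectivity, since $d$ and $v$ do not commute. Therefore
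$$
\theta_v(A_{\lk v})\subset A_{\lk u}.
\eqno(3.8)
$$
This subgroup is full because $|\lk v|=|\lk u|$. Passing to centralizers by Corollary 2.4 and (2.4), we obtain (3.7). It follows that $u$ is nonabelian too.

So $\sigma$ permutes the nonabelian vertices, and therefore also the abelian ones. Let $v$ be abelian. Then $r=u^{\pm1}$, and by (3.4) the group $\theta_v(A_{\st v})$ is a full subgroup of $A_{\st u}$. Passing to centralizers by Corollary 2.4 and Lemma 2.6 gives (3.7) again.

By (3.7) and nondegeneracy, $|U(v)|\le|U(\sigma(v))|$ for all $v$. Since $\sigma$ is a permutation, these are equalities. Hence the subgroup in (3.7) is full. Take $G=\theta_v(A_J)$ with $v=\sigma^{-1}(u)$. \qed

\section{Schreier graphs}

Let $G$ be a subgroup of $A_J$. Its {\em Schreier graph} has the cosets $y=Gg$ as vertices. For each $y$ and each $s\in J$ it has an edge $(y,s)$ from $y$ to $ys$, with {\em label} $s$. Paths may traverse edges in either direction. The words read along closed paths at $y$ represent the elements of $G_y=g^{-1}Gg$.

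{\bf Lemma 4.1.} {\em Assign to each edge an element $\ell(y,s)$ of a group $M$. Suppose that for all $y$ and all adjacent $s,t$}
$$
\ell(yt,s)=\ell(y,s),\qquad \ell(y,s)\ell(y,t)=\ell(y,t)\ell(y,s).
\eqno(4.1)
$$
{\em Then multiplying the elements $\ell^{\pm1}$ along closed paths at the vertex $G$ defines a homomorphism $G\to M$.}

{\bf Proof.} By (4.1), $\ell(y,s)\ell(ys,t)=\ell(y,t)\ell(yt,s)$. So the product is unchanged by the relations (1.1). It is also unchanged by free cancellation. \qed

We call a set of edges {\em saturated} if, along with $(y,s)$, it contains $(yt^{\pm1},s)$ for all $t\in\lk s$. Such sets correspond to unions of hyperplanes in the covering of the Salvetti complex.

Our first use of Lemma 4.1 combines the information given by different primes.

{\bf Theorem 4.2.} {\em There is an embedding $\psi:H\to A_J$ that induces an isomorphism $H^{\ab}\to\Z^J$.}

{\bf Proof.} Among the nondegenerate homomorphisms $\psi:H\to A_J$, choose one for which the index $n$ of the image of $H^{\ab}$ in $\Z^J$ is least. It is injective by Lemma 3.1. Suppose that a prime $p$ divides $n$.

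Take a $p$-base $I$ and reduce the matrix (3.6) modulo $p$. Its columns span the image of $H$ in $\F_p^J$, which is a proper subspace. So some diagonal block is singular. Let $B$ be a minimal class with a singular block, and let $P$ be the union of all classes $\le B$.

The principal submatrix $T_P$ is singular, so $\lambda T_P=0$ for some nonzero row $\lambda$. This row does not vanish on $B$, since $T_{P\setminus B}$ is nonsingular. Scale it so that $\lambda_w=1$ for some $w\in B$, and extend it by zero to $J$. If $s\in P$ and $u\notin P$, then $T_{su}=0$ by (3.6). Hence $\lambda T=0$. Lift $\lambda$ to an integer row with $\lambda_w=1$ and with zeros outside $P$. Then
$$
\sum_{s\le w}\lambda_se_s(\psi(h))\equiv0\pmod p\qquad(h\in H).
\eqno(4.2)
$$

Put $\alpha(w)=w$ and $\alpha(s)=sw^{\lambda_s}$ for $s\ne w$. If $\lambda_s\ne0$, then $w$ commutes with every neighbour of $s$. So $\alpha$ is an endomorphism of $A_J$. It is an automorphism, its inverse being given by the opposite exponents. By (4.2), $\alpha\psi(H)$ lies in the subgroup
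$$
G=\{g\in A_J:\ p\mid e_w(g)\}.
$$

The Schreier graph of $G$ has vertex set $\Z/p$. Put $\ell(y,s)=s$ for $s\ne w$. Put $\ell(0,w)=w$, and $\ell(y,w)=1$ for $y\ne0$. Conditions (4.1) hold. The resulting homomorphism $\delta:G\to A_J$ divides $e_w$ by $p$ and preserves the other exponent sums. Thus $\delta\alpha\psi$ is nondegenerate with index $n/p$, a contradiction. \qed

A second use of Lemma 4.1 settles the Coxeter case and shows the method of Section 5 in its simplest form. The {\em right-angled Coxeter group} $W_V$ is the quotient of $A_V$ by the relations $s^2=1$, $s\in V$. A retraction of $W_V$ induces a projection of $\F_2^V$, and its bases are defined as before, with determinants in $\F_2$.

{\bf Theorem 4.3.} {\em Every retract $E$ of $W_V$ is isomorphic to $W_I$, where $I$ is any base of the retraction.}

{\bf Proof.} We use two standard facts [5]. Every element of finite order in $W_V$ is conjugate to the product of the vertices of a clique. The Tits representation embeds $W_V$ in the level 2 congruence subgroup of ${\rm GL}_{|V|}(\Z)$, so $W_V$ is residually a finite 2-group.

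Put $E_0=E$, and let $E_{i+1}$ be generated by the squares in $E_i$. The groups $E/E_i$ are finite 2-groups and $\bigcap E_i=1$. An endomorphism of $E$ that is bijective on $E^{\ab}$ is surjective, hence bijective, on every $E/E_i$. So it is injective. As in Lemma 3.1, a base $I$ exists and the maps $\varphi_I,\psi_I$ are bijective on abelianizations. Moreover, every homomorphism $E\to W_I$ with this property is injective.

Identify $E$ with $\psi_I(E)\subset W_I$. Then $\varphi_I$ induces a bijection of $\F_2^I$. It takes the finite set of indicator vectors of cliques into itself, and hence onto itself. So every $s\in I$ has a conjugate in $E$.

Consider the Schreier graph of the preimage of $E$ in $A_I$. We have just shown that it has a loop with each label. Put $\ell(y,s)=s\in W_I$ if $ys=y$, and $\ell(y,s)=1$ otherwise. Conditions (4.1) hold, and the product along any path reading $s^2$ is trivial. We obtain a homomorphism $E\to W_I$. Every vertex can be reached from the base vertex without using loops, so the image contains every generator. The homomorphism is thus surjective. It is therefore bijective on abelianizations, and so injective. \qed

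\section{Proof of the Main Theorem}

Let $J$ be any base, and put $A=A_J$. By Theorem 4.2 we may regard $H$ as a subgroup of $A$ with
$$
H^{\ab}=A^{\ab}=\Z^J.
\eqno(5.1)
$$
{\em It suffices to construct a surjective homomorphism $H\to A$.} Such a homomorphism is nondegenerate by (5.1), and hence injective by Lemma 3.1.

Let $Y$ be the Schreier graph of $H$ in $A$. The sets in the next lemma take the place of the loops in Theorem 4.3.

{\bf Lemma 5.1.} {\em For every class $B$ there are pairwise disjoint, nonempty, saturated sets $E_s$ $(s\in B)$ of edges of $Y$, with labels in $B$, that have the following property. The ends of every edge in $E_B=\bigcup_{s\in B}E_s$ are joined by a path that avoids $E_B$ and whose labels lie in classes $\ge B$.}

{\bf Proof.} Fix $u\in B$ and put $U=U(u)$. This is the union of the classes $\ge B$. Apply Proposition 3.5 to $\varphi_J:A\to H\subset A$. We obtain a vertex $y$ of $Y$ such that
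$$
K=H_y\cap A_U\quad\text{is full in }A_U .
\eqno(5.2)
$$
If $u$ is nonabelian, then in addition
$$
X=H_y\cap A_{\lk u}\quad\text{is full in }A_{\lk u}.
\eqno(5.3)
$$
The two kinds of classes are treated separately.

\medskip
{\bf A) The abelian case.} Let $\Sigma$ be the common star of the vertices of $B$. Put
$$
R=yA_\Sigma,\qquad E_s=\{(z,s): z\in R\}\quad(s\in B).
$$
These sets are disjoint, nonempty and saturated. Since $A_U$ is central in $A_\Sigma$,
$$
H_z\cap A_U=K\qquad(z\in R).
\eqno(5.4)
$$
We shall prove that {\em the projection $K\to\Z^B$ is surjective.}

By Lemma 4.1, the signed number of passages through $E_s$ is a homomorphism $H\to\Z$. By (5.1) it is given by a linear form $\xi_s$ on $\Z^J$. The same form computes this number for closed paths at any vertex, since the contribution of a connecting path cancels.

A closed path at $y$ with labels in $U$ stays in $R$. Hence $\xi_s=e_s$ on $K$, and (5.2) gives
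$$
\xi_s=e_s\quad\text{on }\Z^U .
\eqno(5.5)
$$

Let $p$ be a prime. Apply Corollary 3.4 to the inclusion $H\subset A$ and a $p$-base. For $s\in B$ the element $h_s\in H$ is conjugate to some $g_s\in A_U$ with $e_s(g_s)\ne0$. So $g_s$ is read along a closed path in $Y$ with labels in $U$. By (5.5) this path passes through $E_s$. Since $U\subset\Sigma$, the whole path lies in $R$. Now (5.4) gives $g_s\in K$.

By (5.1) and the choice of the base, the matrix (3.6) is invertible modulo $p$. So is its diagonal block at $B$, whose columns are the projections of the elements $g_s$. Thus $K$ maps onto $\F_p^B$ for every $p$, and therefore onto $\Z^B$.

Consequently, for each $s\in B$ there is $c_s\in A_{U\setminus B}$ with $sc_s^{-1}\in K$. By (5.4), $zs=zc_s$ for all $z\in R$. The path from $z$ reading $c_s$ is the required one.

\medskip
{\bf B) The nonabelian case.} Put $L=\lk u$, $D=D(u)$ and $Z=Z(u)$. Thus $B\subset D$, $Z\subset L$ and $U=D\cup Z$. Let
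$$
N=H_y\cap(A_D\times A_L).
$$
We first prove that {\em $N$ and its subgroup $K$ have the same projection to $A_D$.}

By (5.3), Corollary 2.4 and (2.4), the centralizer of $X$ in $H_y$ is $K$. Every $h\in N$ normalizes $X$. The group $H_y$ is isomorphic to the original retract, so Proposition 2.5 gives $k\in K$ such that $k^{-1}h$ centralizes $K$. By (5.2) and Corollary 2.4, $k^{-1}h$ centralizes $A_U$. Its component in $A_D$ is therefore central in $A_D$, and so trivial by Lemma 2.6. Hence $h$ and $k$ have the same projection.

Denote the common projection of $N$ and $K$ by $\overline K$. Let $\overline Y$ be the Schreier graph of $\overline K$ in $A_D$. Choose a maximal forest among its edges with labels outside $B$, and extend it to a spanning tree. The fundamental cycle of an edge labelled outside $B$ then contains no edge labelled in $B$.

By (5.2), the image of $\overline K$ in $\Z^B$ has rank $|B|$. So at least $|B|$ edges with labels in $B$ lie outside the tree. Choose distinct such edges $f_s$, $s\in B$; the label of $f_s$ need not be $s$.

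Put $R=y(A_D\times A_L)$. The map
$$
\pi:R\to\overline Y,\qquad \pi(yal)=\overline Ka\qquad(a\in A_D,\ l\in A_L)
\eqno(5.6)
$$
is well defined, since $\overline K$ is the projection of $N$. It takes an edge with label in $D$ to an edge with the same label. Let $E_s$ be the set of such edges lying over $f_s$. These sets are disjoint and nonempty. They are saturated, because every vertex of $B$ has link $L$ and $\pi$ is constant on the orbits of $A_L$.

Let $(z,t)\in E_s$ with $z=yal$. Let $d\in A_D$ be read along the path in the spanning tree from the beginning of $f_s$ to its end. The path in $Y$ that starts at $z$ and reads the same word avoids $E_B$.

We have $atd^{-1}a^{-1}\in\overline K$. Since $\overline K$ is also the projection of $K$, there is $c\in A_Z$ with $atd^{-1}a^{-1}c\in H_y$. The element $c$ is central in $A_D\times A_L$, so
$$
zt=zd\,c^{-1}.
\eqno(5.7)
$$
Continue the path from $zd$ by reading $c^{-1}$. The added edges have labels in $Z\subset U\setminus B$. So the whole path avoids $E_B$, has its labels in $U$, and ends at $zt$. \qed

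\medskip
We can now complete the proof of the Main Theorem. Choose the sets $E_s$ for all classes. They are pairwise disjoint, since sets belonging to different classes have different labels. Let $Y_0$ be obtained from $Y$ by deleting all their edges.

{\bf Lemma 5.2.} {\em The graph $Y_0$ is connected.}

{\bf Proof.} We show by downward induction on $B$ that the ends of every edge with label in $B$ are joined in $Y_0$. If the edge is not in $E_B$, it belongs to $Y_0$. Otherwise take the path given by Lemma 5.1. Its edges with labels in $B$ belong to $Y_0$. Its other edges have labels in strictly larger classes, so the induction hypothesis applies to them. \qed

Assign the element $s\in A$ to every edge of $E_s$, and assign $1$ to the edges of $Y_0$. The first condition in (4.1) holds because the sets $E_s$ are saturated.

For the second condition, let $t,t'$ be adjacent, with $(z,t)\in E_s$ and $(z,t')\in E_{s'}$. Then $s$ is equivalent to $t$, and $s'$ is equivalent to $t'$. If the two classes coincide, the class contains an edge, so it is a clique by Lemma 2.6. If they differ, then $t'\in\lk t\subset\st s$ and $t'\ne s$, whence $s\in\lk t'\subset\st s'$. In both cases $s$ and $s'$ commute.

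Lemma 4.1 now gives a homomorphism $\chi:H\to A$. Let $s\in J$. By Lemma 5.2 there is a closed path at the base vertex that passes once, positively, through an edge of $E_s$ and otherwise lies in $Y_0$. The element of $H$ read along it is mapped to $s$. Hence $\chi$ is surjective, and therefore an isomorphism. The Main Theorem is proved. \qed

\bigskip
\centerline{\bf References}

\begin{enumerate}
\item I. Agol. The virtual Haken conjecture. {\em Doc. Math.} {\bf 18} (2013), 1045--1087.

\item Y. Antol\'{\i}n, A. Minasyan. Tits alternatives for graph products. {\em J. Reine Angew. Math.} {\bf 704} (2015), 55--83.

\item M. Bestvina, N. Brady. Morse theory and finiteness properties of groups. {\em Invent. Math.} {\bf 129} (1997), 445--470.

\item W. Bruns, J. Gubeladze. Polytopal linear retractions. {\em Trans. Amer. Math. Soc.} {\bf 354} (2002), 179--203.

\item M.W. Davis. {\em The Geometry and Topology of Coxeter Groups.} Princeton University Press, 2008.

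\item C. Droms. Isomorphisms of graph groups. {\em Proc. Amer. Math. Soc.} {\bf 100} (1987), 407--408.

\item C. Droms. Subgroups of graph groups. {\em J. Algebra} {\bf 110} (1987), 519--522.

\item G. Duchamp, D. Krob. The lower central series of the free partially commutative group. {\em Semigroup Forum} {\bf 45} (1992), 385--394.

\item A.J. Duncan, I.V. Kazachkov, V.N. Remeslennikov. Parabolic and quasiparabolic subgroups of free partially commutative groups. {\em J. Algebra} {\bf 318} (2007), 918--932.

\item N. Epstein, H.D. Nguyen. Algebra retracts and Stanley--Reisner rings. {\em J. Pure Appl. Algebra} {\bf 218} (2014), 1665--1682.

\item C. Grossack. The right angled Artin group functor as a categorical embedding. Preprint (2023).

\item F. Haglund, D.T. Wise. Special cube complexes. {\em Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\item M.R. Laurence. A generating set for the automorphism group of a graph group. {\em J. London Math. Soc.} {\bf 52} (1995), 318--334.

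\item Yu.I. Lyubich. A new advance in the Bernstein problem in mathematical genetics. Stony Brook IMS Preprint 1996/9, arXiv:math/9608212.

\item A. Myasnikov, V. Roman'kov. Verbally closed subgroups of free groups. {\em J. Group Theory} {\bf 17} (2014), 29--40.

\item H. Servatius. Automorphisms of graph groups. {\em J. Algebra} {\bf 126} (1989), 34--60.

\item J. Stallings. Homology and central series of groups. {\em J. Algebra} {\bf 2} (1965), 170--181.
\end{enumerate}

\end{document}
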